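\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EMWC}{\textsc{Edge Multiway Cut}}
\newcommand{\PMWC}{\textsc{Planar Multiway Cut}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\spn}{\operatorname{span}}

\title{Multiway Cut with Terminals on $k$ Faces in $n^{O(\sqrt{k})}$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \EMWC{} on edge-weighted plane graphs in which $k$ faces cover all terminals. The best known running time is $2^{O(k^2\log k)}n^{O(\sqrt{k})}$ [Pandey, van Leeuwen, arXiv:2506.23399]. We give a deterministic algorithm that takes $n^{O(\sqrt{k})}$ time, with no further dependence on $k$. The exponent is optimal under the Exponential Time Hypothesis. The result also improves the $2^{O(t)}n^{O(\sqrt{t})}$ bound for $t$ terminals [Klein, Marx, ICALP 2012]. It extends to every surface of Euler genus $g$, with running time $n^{O(\sqrt{g^2+gk+k})}$. We show that the overlay of an optimal dual solution with a suitable cut graph has small width, and we exploit this by a dynamic program whose states are subspaces of a binary vector space.
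\end{abstract}

\section{Introduction}

Suppose that some vertices of an edge-weighted graph have been designated as \emph{terminals}. What is the cheapest way to delete edges so that no path joins two of them? For two terminals this is the minimum cut problem. The general version reads as follows.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\EMWC\\[2pt]
\emph{Instance:} A graph $G=(V,E)$, weights $\omega:E\to\mathbb{Q}_{>0}$, and terminals $T\subseteq V$.\\
\emph{Task:} Find a minimum-weight set $Y\subseteq E$ such that each component of $G-Y$ contains at most one terminal.
\end{minipage}}
\end{center}

Dahlhaus \emph{et al.}~\cite{DJPSY} proved that the problem is NP-hard already for three terminals. Exact algorithms therefore have to exploit some structure of the graph.

\paragraph{Planar and embedded graphs.}
The planar case, \PMWC, is NP-hard too, but it is polynomial for each fixed number $t$ of terminals~\cite{DJPSY}. Klein and Marx~\cite{KM12} solved it in $2^{O(t)}n^{O(\sqrt t)}$ time. Marx~\cite{Marx12} showed that, under the Exponential Time Hypothesis (ETH), the exponent of $n$ cannot be improved. On a surface of genus $g$, Colin de Verdi\`ere~\cite{CdV} obtained the bound $(g+t)^{O(g+t)}n^{O(\sqrt{g^2+gt+t})}$.

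\paragraph{Terminals on few faces.}
The \emph{terminal face cover number} $k$ of an embedded instance is the least number of faces whose boundaries together contain $T$. It is at most $t$, and it can be $1$ while $t$ is linear in $n$. Chen and Wu~\cite{CW} gave a polynomial algorithm for plane graphs with $k=1$. Pandey and van Leeuwen~\cite{PvL} handled all $k$, in $2^{O(k^2\log k)}n^{O(\sqrt k)}$ time.

Each of these parameterized bounds has a leading factor that the lower bound does not account for. In~\cite{PvL} this factor dominates as soon as $k$ exceeds $\log^{2/3}n$, and in~\cite{KM12} it dominates once $t$ grows faster than $\log^2 n$.

\subsection{Our contribution}

We remove the leading factor altogether. The input comes with an embedding, but a face cover need not be supplied.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for \PMWC{} with running time $n^{O(\sqrt k)}$, where $k$ is the terminal face cover number. More generally, if $G$ is cellularly embedded in a surface of Euler genus $g$, orientable or not, then \EMWC{} can be solved in $n^{O(\sqrt{g^2+gk+k})}$ time.
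\end{theorem}

The constants in the exponents are absolute. We count additions and comparisons of weights at unit cost; in the bit model there is an extra factor polynomial in the input length.

As $k\le t$, Theorem~\ref{thm:main} also removes the leading factors of~\cite{KM12} and, for \EMWC, of~\cite{CdV}. We are not aware of an earlier algorithm for positive genus that is polynomial for fixed $g$ and $k$. The inequality $k\le t$ also transfers the known lower bounds.

\begin{theorem}[implied by Marx~\cite{Marx12} and Cohen-Addad \emph{et al.}~\cite{CCMM}]
Assume ETH. For no function $f$ does \PMWC{} have an $f(k)n^{o(\sqrt k)}$-time algorithm. Moreover, there is an $\alpha>0$ such that for any fixed $g\ge0$ and $k\ge4$, \EMWC{} on the orientable surface of genus $g$ has no $O(n^{\alpha\sqrt{g^2+gk+k}/\log(g+k)})$-time algorithm.
\end{theorem}

Our planar exponent is thus optimal up to a constant factor. On general surfaces a logarithmic gap remains, the same gap as for the parameter $t$.

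The algorithm needs an exact minimum Steiner tree as a subroutine. Marx, Pilipczuk, and Pilipczuk~\cite{MPP} compute one in $n^{O(\sqrt k)}\cdot W$ time, for $k$ terminals in a planar graph with integer weights at most $W$. Our structural theorem lets us drop the factor $W$.

\begin{theorem}\label{thm:steiner}
In a connected planar graph with positive edge weights, a minimum Steiner tree on $k$ given vertices can be computed in $n^{O(\sqrt k)}$ time.
\end{theorem}

\subsection{Related Work}

Several of our ingredients have predecessors. Controlling a dual solution through its crossings with a fixed tree or cut graph is the method of~\cite{KM12,CdV,PvL}. We measure curves in the cross-metric model~\cite{CdVE}, as does~\cite{CdV}, and our exchange argument for cut graphs (Lemma~\ref{lem:shortcut}) follows Erickson and Har-Peled~\cite{EH}.

The plan of proving that an optimum and a reference structure together have small treewidth, and then restricting a dynamic program to unions of few intervals, comes from work on \textsc{Subset TSP}~\cite{KM14} and \textsc{Steiner Tree}~\cite{MPP}. In those settings the optimum has few branch vertices, whereas here their number is not bounded in terms of $k$. Lemma~\ref{lem:hier} is a variant of the Voronoi separators of Marx and Pilipczuk~\cite{MP}. That multiway cut is a spanning problem in a binary matroid is explicit in Fomin \emph{et al.}~\cite{FGLS}.

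For \textsc{Steiner Tree} with terminals on $k$ faces, Kisfaludi-Bak \emph{et al.}~\cite{KNL} gave an $f(k)n^{O(\sqrt k)}$-time algorithm. The algorithm of~\cite{CdV} also solves \textsc{Edge Multicut}. For that problem the leading factor cannot be removed under ETH: on stars with $t$ leaves it encodes \textsc{Vertex Cover} on $t$ vertices~\cite{GVY}. We do not address the vertex-deletion version of multiway cut.

\section{Overview}

\subsection{Previous Approaches}

The dual of a multiway cut is an embedded graph with at most one terminal in each face. The algorithms of~\cite{KM12,CdV,PvL} first enumerate a global description of this graph, consisting of its shape and of the way it winds between the terminals. Only then do they use small treewidth to place it in the dual of $G$. The enumeration is responsible for the leading factors. We never describe the whole solution, and each of our states has a description of $O(\sqrt k\log n)$ bits in the planar case.

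\subsection{Warm-up: A Single Face}

Let $G$ be plane with $k=1$, and let $C$ be the dual of an optimal cut. Every face of $C$ touches the dual vertex of the terminal face. As a consequence, $C$ can be assembled from single edges by repeated unions so that every intermediate set has a boundary of constant size.

We have to decide what to remember about such a set. Regard edge sets as vectors over $\FF$, and factor out the stars of the non-terminal vertices. An edge set is a multiway cut exactly if its span contains the star of every terminal. So we remember a subspace that the partial solution spans. Spans behave well under unions, however the partial solutions overlap or cross. A set with a small boundary leads to a subspace with a short description: a few intervals of terminals and a few further vectors.

\subsection{Towards the Final Algorithm}

For larger $k$, we connect the terminal faces by a \emph{scaffold} $H$. In the plane, this is a minimum Steiner tree in the dual. Cutting along $H$ gives a polygon with $O(k)$ sides, and $C$ divides the polygon into \emph{cells}.

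The number of cells is not bounded in terms of $k$. However, all but $O(k)$ of them touch a corner of the polygon, are dead ends, or are quadrilaterals joining two sides. The key step is that only $O(k)$ pairs of quadrilaterals are adjacent across $H$. Otherwise three strands of $C$ would run in parallel across three segments of $H$. The minimality of $H$ would then let us replace the two outer strands by the two outer segments.

It follows that every cell is a constant number of steps away from one of $O(k)$ special places. Hence $C\cup H$ can be assembled with boundaries of size $O(\sqrt k)$, and the dynamic program of the warm-up applies. The same structural theorem lets us compute $H$ itself, by adding one vertex at a time.

\section{Preliminaries}

\paragraph{Graphs and Surfaces.}
Graphs may have loops and parallel edges. Throughout, $\Sigma$ is a compact connected surface without boundary, of Euler genus $g$; the sphere has $g=0$. The graph $G=(V,E)$ is \emph{cellularly} embedded in $\Sigma$, that is, all its faces are open discs. (A disconnected plane graph is solved one component at a time.) We put $n=|V|+|E|$. All curves and embeddings are piecewise linear.

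In the dual graph $G^*$, the edge $e^*$ has weight $\omega(e)$. For $Y\subseteq E$, two vertices are connected in $G-Y$ if and only if they lie in the same face of $Y^*$.

A \emph{cut graph} is a graph embedded in $\Sigma$ whose complement is an open disc. It is connected, it has $g-1$ more edges than vertices, and its cycles generate the first homology group of $\Sigma$ over $\FF$. Conversely, if the cycles of a connected embedded graph generate this group, then all its faces are discs. Deleting edges between distinct faces then leaves a cut graph on the same vertices. On the sphere, the cut graphs are the trees.

We use two published results.

\begin{theorem}[Erickson and Har-Peled~\cite{EH}]\label{thm:EH}
For $g\ge1$, a minimum-weight cut graph among the subgraphs of $G^*$ can be computed in $n^{O(g)}$ time.
\end{theorem}

The algorithm of~\cite{EH} is stated for polyhedral surfaces and breaks ties at random. Two barycentric subdivisions, with prohibitively heavy new edges, make any cellular embedding polyhedral. Adding $2^{-i}\varepsilon$ to the weight of the $i$th edge, for an infinitesimal $\varepsilon$, breaks ties deterministically.

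\begin{theorem}[\cite{GHT,DMW}]\label{thm:tw}
A graph on $\nu$ vertices that embeds in $\Sigma$ has treewidth $O(\sqrt{(g+1)\nu})$.
\end{theorem}

\paragraph{Lengths.}
A curve or embedded graph $K$ is \emph{generic} if it avoids the vertices of $G$, has no vertex or endpoint on $G$, and meets $G$ in finitely many transversal intersections. Its \emph{length} $|K|$ is the total weight of the edges of $G$ that it crosses, counted with multiplicity. The length of a subgraph of $G^*$ is its weight.

For a point $x\notin G$, let $\hat x$ be the dual vertex of the face containing $x$. Let $\hat K\subseteq G^*$ consist of the vertices $\hat x$ for $x\in K\setminus G$ and the edges $e^*$ for which $K$ crosses $e$. Then $\omega(\hat K)\le|K|$. A walk in $K$ from $x$ to $y$ gives a walk in $\hat K$ from $\hat x$ to $\hat y$, and a closed walk gives a homotopic closed walk.

\subsection{Face Covers}

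An approximate cover is enough for us. We adapt the rounding argument of Bansal and Umboh~\cite{BU}.

\begin{lemma}\label{lem:cover}
If $k$ faces cover $T$, then a cover by at most $8k+2g$ faces can be found in polynomial time.
\end{lemma}
\begin{proof}
Consider the simple bipartite graph of incidences between terminals and faces. It embeds in $\Sigma$, so any set of its edges with $\nu$ endpoints has size at most $2\nu+2g$. By the deficiency form of Hall's theorem, all but at most $2g$ edges can be assigned to one of their endpoints so that no vertex receives more than two.

Compute an optimal fractional cover $(x_F)$ by linear programming. Its value is at most $k$. Select the at most $4k$ faces with $x_F\ge1/4$. Consider a terminal that is still uncovered and all of whose edges are assigned. The edges assigned to it contribute less than $1/2$ to its constraint, so the edges assigned to faces contribute more than $1/2$. Each face contributes in this way to at most two terminals. Hence there are at most $4k$ such terminals. At most $2g$ other terminals are uncovered. Select one more face for each uncovered terminal.
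\end{proof}

\subsection{Hierarchies}

A \emph{hierarchy} of a finite nonempty set is a rooted binary tree of subsets, called \emph{parts}. The root is the whole set, the leaves are singletons, and every other part is the disjoint union of its two children.

Let $J$ be a cellularly embedded graph with at least one edge. An \emph{angle} of $J$ is a sector between two consecutive edge-ends at a vertex, its \emph{apex}. An angle is \emph{mixed} for $X\subseteq E(J)$ if exactly one of its two edges is in $X$. The \emph{radial graph} of $J$ has the vertices and faces of $J$ as its vertices. It has one edge per angle, joining the apex to the face that contains the angle.

\begin{lemma}\label{lem:hier}
Suppose that every vertex of the radial graph is within distance $r\ge1$ of a fixed set of $m$ of its vertices. Then $E(J)$ has a hierarchy in which each part has $O(r\sqrt{(g+1)(g+m)})$ mixed angles.
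\end{lemma}
\begin{proof}
Let $\Phi$ be a breadth-first spanning forest of the radial graph, rooted at the $m$ vertices. Let $M$ be the medial graph of $J$. Its vertex set is $E(J)$, and it has one edge per angle, joining the two edges of that angle. It is connected and $4$-regular, and it embeds in $\Sigma$. The mixed angles of $X$ are the edges of $M$ that leave $X$. Obtain $M'$ from $M$ by deleting the angles that belong to $\Phi$.

Suppose that $a$ edges of $M'$ leave $X$. Each vertex and each face of $J$ has an even number of mixed angles. If an edge of $\Phi$ is mixed, then by parity the subtree below it contains an endpoint of a mixed angle outside $\Phi$. There are at most $2a$ such endpoints, each with at most $r$ edges of $\Phi$ above it. So $X$ has at most $(2r+1)a$ mixed angles. In particular, $M'$ is connected.

Let $J$ have $v$ vertices, $e$ edges, and $f$ faces. By Euler's formula,
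\[
|E(M')|-|V(M')| = 2e-(v+f-m)-e = m+g-2 .
\]
Repeatedly deleting vertices of degree $1$ and suppressing vertices of degree $2$ preserves this difference. It leaves a single vertex or a graph of minimum degree at least $3$, hence at most $2(m+g)$ vertices. Undoing these operations does not raise the treewidth, except possibly to $2$. By Theorem~\ref{thm:tw}, $M'$ has treewidth $\tau=O(\sqrt{(g+1)(g+m)})$.

Take a nice tree decomposition of $M'$ of width $\tau$ with an empty root bag. For each bag, let $X$ be the set of vertices forgotten at or below it. Every edge of $M'$ that leaves $X$ ends in the bag, so there are at most $4(\tau+1)$ such edges. The nonempty sets $X$, together with the singletons, form the required hierarchy.
\end{proof}

\subsection{Derivations}

Both of our dynamic programs have the following form. We are given a weighted set of at most $n$ edges, a list $\mathcal S$ of \emph{states}, and two relations that can be tested in polynomial time. The first says that an edge set \emph{realizes} a state. The second says that a state $z$ \emph{follows from} states $z_1,z_2$. We require that in this case $Y_1\cup Y_2$ realizes $z$ whenever $Y_1$ realizes $z_1$ and $Y_2$ realizes $z_2$.

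A \emph{derivation} of $z$ is a rooted binary tree labelled with states, with $z$ at the root. Each inner label follows from the labels of the children. Each leaf carries a set of at most one edge that realizes its label. The \emph{cost} of the derivation is the sum of the weights of these sets.

\begin{lemma}\label{lem:dp}
In $|\mathcal S|^4n^{O(1)}$ time we can compute, for each state with a derivation, a set that realizes it and weighs no more than the cost of its cheapest derivation.
\end{lemma}
\begin{proof}
For each state $z$, initialize $Y(z)$ to a lightest set of at most one edge that realizes $z$, if one exists. Then perform $|\mathcal S|$ rounds. In each round, consider all triples in which $z$ follows from $z_1,z_2$ and both $Y(z_i)$ are defined. Set $Y(z)$ to $Y(z_1)\cup Y(z_2)$ if it was undefined or heavier.

The set $Y(z)$ always realizes $z$. By induction, after $i$ rounds its weight is at most the cost of any derivation of $z$ of depth at most $i$. Some cheapest derivation repeats no state along a path from the root, and so has depth at most $|\mathcal S|$.
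\end{proof}

\section{Basic Properties of Scaffolds and Drawings}\label{sec:basic}

We need the structural results for two problems, so we work in one of two settings. In both, $S$ is a set of $k\ge1$ \emph{marked} vertices of $G^*$.
\begin{itemize}
\item In the \emph{cut setting}, $|T|\ge2$, and each $t\in T$ lies on a face whose dual vertex $s(t)$ is marked. Take a small disc around $t$ and stretch it through that face until it touches $s(t)$. The resulting closed disc, the \emph{hole} of $t$, meets $G^*$ only in $s(t)$. Its boundary is a loop $\ell_t$ at $s(t)$ that crosses each edge-end at $t$ once and meets $G$ nowhere else.
\item In the \emph{tree setting}, $\Sigma$ is the sphere and $k\ge2$, and there are no terminals and no holes. The goal is a minimum Steiner tree on $S$ in $G^*$.
\end{itemize}

\subsection{Scaffolds}

\begin{definition}\label{def:scaffold}
A \emph{scaffold} is a subgraph $H=H_0\cup H_1$ of $G^*$ of the following form. For some $S_0\subseteq S$, nonempty if $g=0$, the graph $H_0$ is a minimum-weight cut graph in $G^*$ among those containing $S_0$. The set $H_1$ is a minimum-weight set of edges whose addition to $H_0$ gives a connected graph containing $S$.
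\end{definition}

Fix a scaffold $H$. Since weights are positive, $H_1$ becomes a tree when $H_0$ is contracted, so $H$ is a cut graph. For the same reason, all leaves of $H_0$ and of $H$ are marked.

The \emph{nodes} of $H$ are the marked vertices and the vertices of degree at least $3$. They split $H$ into paths, possibly closed, which we call \emph{branches}. Each branch lies in $H_0$ or in $H_1$, and we call it \emph{old} or \emph{new} accordingly. As $H$ has at most $k$ leaves and $g-1$ more edges than vertices, it has at most $2k+2g$ nodes and at most $2k+3g$ branches.

Cut $\Sigma$ along $H$ and along all loops $\ell_t$, and discard the holes. What remains is a closed disc $D$ that contains no terminal. The interior of each branch has two copies on $\partial D$, which we call \emph{sides}. Let $N\le 4k+6g$ be the number of sides. The components of the rest of $\partial D$ are the \emph{corners}. A corner consists of copies of one node and possibly some loops.

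The next lemma is the only place where we use the optimality of $H$, apart from the counts above.

\begin{lemma}\label{lem:shortcut}
Let $Q$ be a generic simple arc through the interior of $D$ with both ends on sides. Let $I$ be a generic subarc of the interior of a branch. Suppose that the two copies of the interior of $I$ lie in different components of $D\setminus Q$. If $I$ lies on a new branch, or if $I$ and both ends of $Q$ lie on old branches, then $|I|\le|Q|$.
\end{lemma}
\begin{proof}
Let $K=H$ in the first case and $K=H_0$ in the second. The arc $Q$ has its ends on $K$, and it cuts the disc $\Sigma\setminus K$ into two discs, one on each side of $I$. Adding $Q$ to $K$ and removing the interior of $I$ therefore gives a cut graph $K'$. The graph $\hat K'$ is connected, its cycles generate the homology of $\Sigma$, and $\omega(\hat K')\le\omega(K)-|I|+|Q|$.

In the first case, $\hat K'$ contains $H_0$ and $S$. In the second case, it contains a cut graph that contains $S_0$. Either way, Definition~\ref{def:scaffold} gives $\omega(\hat K')\ge\omega(K)$.
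\end{proof}

\subsection{The Optimal Drawing}

\begin{definition}
A \emph{drawing} is a generic graph $C$ embedded in $\Sigma$ with the following properties. It meets the holes only in marked vertices. It meets $H$ only in nodes, which are then vertices of $C$, and in finitely many transversal \emph{crossings}, which are not vertices of $C$ and do not lie on $G$.

In the cut setting, $C$ is \emph{feasible} if none of its faces contains two terminals. In the tree setting, $C$ is \emph{feasible} if one of its components contains $S$.
\end{definition}

Perturbing the dual of a minimum multiway cut, or a minimum Steiner tree, while keeping the marked vertices fixed, gives a feasible drawing of the same length. From now on, $C$ is a feasible drawing that minimizes first the length, then the number of crossings, and then the number of vertices and edges. In particular, $|C|$ is at most the optimum weight. The algorithms never construct $C$.

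\begin{lemma}\label{lem:rewire}
Let $R\subseteq\Sigma$ be a closed disc that avoids the nodes and holes and whose boundary meets $C$ in finitely many points. Let $C'$ be a drawing that agrees with $C$ outside the interior of $R$. Suppose that any two points of $C\cap\partial R$ that are connected in $C\cap R$ are also connected in $C'\cap R$. Then $C'$ is feasible.
\end{lemma}
\begin{proof}
This is clear in the tree setting. In the cut setting, suppose that a curve avoiding $C'$ joins two terminals. Consider a subcurve in $R$ with distinct ends $x,y\in\partial R$. No component of $C'\cap R$ meets both arcs of $\partial R\setminus\{x,y\}$, so no component of $C\cap R$ does. Hence $x$ and $y$ can be joined in $R\setminus C$. Rerouting all these subcurves contradicts the feasibility of $C$.
\end{proof}

Our modifications of $C$ use \emph{parallel copies} of a subarc $I$ of the interior of a branch. Such a copy runs alongside $I$ on a chosen side and slightly overshoots both ends. It is drawn so close to $I$ that it has length $|I|$ and meets $C$ exactly once for each crossing on $I$. These meeting points become vertices. The short \emph{stubs} of $C$ between $I$ and the copy have length zero.

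We also view $C$ as a graph in $D$, where each crossing becomes two leaves on $\partial D$. The components of this graph are the \emph{pieces}.

\begin{lemma}\label{lem:basic}
The drawing $C$ has the following properties.
\begin{enumerate}
\item[(a)] In the cut setting, each face of $C$ contains exactly one terminal. In the tree setting, $C$ is a tree.
\item[(b)] Every piece meets $\partial D$.
\item[(c)] No piece meets $\partial D$ within a single side only.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In the cut setting, a face without a terminal could be merged with a neighbouring face by deleting an edge. In the tree setting, we could delete an edge on a cycle, or a component that misses $S$.

(b) A piece in the interior of $D$ could be deleted, by Lemma~\ref{lem:rewire}.

(c) Suppose that a piece $M$ meets $\partial D$ only in the side $\sigma$. Let $I$ be the subarc of $\sigma$ between the first and last points of $M$ on it. Unless $I$ is a single point, $M$ contains an arc joining the ends of $I$. This arc separates the interior of $I$ from all other sides. So $|I|\le|M|$ by Lemma~\ref{lem:shortcut}.

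Draw a parallel copy of $I$ on the other side of its branch, and erase $M$ together with its stubs. Everything that was connected through $M$ is now connected through the copy. The change takes place in a disc, obtained from a disc in $D$ around $M\cup I$ by pushing it slightly across $I$. By Lemma~\ref{lem:rewire}, the new drawing is feasible. It is no longer than $C$ and has fewer crossings, a contradiction.
\end{proof}

\section{The Overlay: Cells, Bands, and Links}\label{sec:overlay}

We keep the scaffold $H$ and the drawing $C$, in either setting. The \emph{overlay} $J$ is the union of $C$, $H$, and the loops $\ell_t$. We make the crossings into vertices, and we subdivide $C$ so that each of its edges crosses $G$ at most once. By Lemma~\ref{lem:basic}(b), $J$ is connected. As it contains a cut graph, it is cellularly embedded. This section proves the following.

\begin{theorem}\label{thm:structure}
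For an absolute constant $c_0$ and $\mu=\lceil c_0\sqrt{(g+1)(g+k)}\rceil$, the set $E(J)$ has a hierarchy in which each part has at most $\mu$ mixed angles.
\end{theorem}

\subsection{Cells and Bands}

The \emph{cells} are the components of $D\setminus C$. They correspond to the faces of $J$ other than the holes. A \emph{corner cell} is a cell whose closure meets a corner. Such a cell is incident with a node, because $C$ avoids the interiors of the loops. By Lemma~\ref{lem:basic}(a), \emph{every face of $C$ contains a corner cell}. In the cut setting, take the cell next to $\ell_t$; in the tree setting, there is only one face.

Any other cell meets $\partial D$ in open intervals between consecutive crossings, which we call its \emph{gates}. It has at most one gate on each side. Indeed, an arc through the cell between two gates on one side would enclose a piece that violates Lemma~\ref{lem:basic}(c).

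\begin{definition}
A cell that is not a corner cell is a \emph{quad} if it has exactly two gates, and a \emph{junction} if it has more. A \emph{band} is the set of all quads whose gates lie on a given pair of sides, provided this set is nonempty.
\end{definition}

In each quad, fix a simple arc that joins its two gates, called its \emph{crossbar}. If two gates are copies of the same interval, we let their crossbars end in the same point of that interval. For distinct quads $p,q$ of a band, let $R(p,q)\subseteq D$ be the closed rectangle between their crossbars. It is bounded by the two crossbars and by a subarc of each of the two sides, its \emph{columns}. We will use two facts.
\begin{itemize}
\item[(R1)] Every piece that meets $R(p,q)$ lies in it and meets both columns.
\item[(R2)] Every quad whose crossbar meets $R(p,q)$ belongs to the band of $p$ and $q$.
\end{itemize}
Fact (R1) follows from Lemma~\ref{lem:basic}(b,c). Fact (R2) holds because crossbars are pairwise disjoint and $R(p,q)$ meets only two sides. By (R2), rectangles of different bands are disjoint.

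\begin{definition}
A \emph{link} is an interval of a branch both of whose copies are gates of quads. Its \emph{type} consists of the branch, the band of the quad on its first side, and the band of the quad on its second side. A link is \emph{good} if it lies on an old branch, or if the other gates of both its quads lie on new branches.
\end{definition}

\begin{lemma}\label{lem:count}
There are at most $2N$ junctions and at most $6N$ types of links.
\end{lemma}
\begin{proof}
Shrink each side of $D$ to a point. The junctions and the sides form a simple bipartite planar graph in which every junction has degree at least $3$. So there are at most $2N$ junctions. One crossbar from each band gives a simple planar graph on $N$ vertices. So there are at most $3N$ bands.

The \emph{extent} of a band on one of its sides is the smallest interval containing its gates on that side. By (R2), the extents on one side are pairwise disjoint. A type gives an overlapping pair of extents on the two sides of a branch. Two families of disjoint intervals, of sizes $a$ and $b$, have at most $a+b$ overlapping pairs. There are at most $6N$ extents in total, and the bound follows.
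\end{proof}

\subsection{Few Good Links}

We now show that each type has only a constant number of good links. The first lemma contains the main exchange argument.

\begin{lemma}\label{lem:strips}
Let $e_1,\dots,e_4$ be distinct good links of one type, in this order along a branch $\gamma$. Let $p_i$ and $q_i$ be the quads of $e_i$ on the first and second side of $\gamma$. Then $R(p_1,p_4)$ and $R(q_1,q_4)$ intersect in $D$.
\end{lemma}
\begin{proof}
Suppose that $R_1=R(p_1,p_4)$ and $R_2=R(q_1,q_4)$ are disjoint. Glue them along their common column on $\gamma$. This gives a rectangle $R$ with a left, a middle, and a right column, where the left column belongs to $R_1$.

For each $i$, the crossbars of $p_i$ and $q_i$ form a curve from left to right that avoids $C$. These four curves divide $R$ into three \emph{strips}. Each strip contains a crossing on the middle column, since the $e_i$ are distinct. By (R1), each strip contains a path of $C$ from the left column to the right column.

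Let $x$ and $x'$ be the first and last crossings on the left column, and let $I$ be the subarc between them. They lie in the first and third strips. By (R1), there are arcs $Q$ and $Q'$ in $C\cap R_1$ from $x$ and $x'$ to the middle column.

We claim that the second copy of $I$ on $\partial D$ is disjoint from $R_1$. It does not lie on the side containing the left column, so it could meet $R_1$ only in the middle column. But then $I$ itself would meet the second copy of the middle column, which belongs to $R_2$. This contradicts $R_1\cap R_2=\emptyset$.

Hence the second copy of $I$ lies beyond the crossbar of $p_1$ or beyond the crossbar of $p_4$. In the first case $Q$ separates the two copies of the interior of $I$, and in the second case $Q'$ does. Since the links are good, either $I$ lies on a new branch, or both $I$ and $\gamma$ are old. Lemma~\ref{lem:shortcut} thus gives $|I|\le\max(|Q|,|Q'|)$.

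So the part of $C\cap R_1$ in the two outer strips has length at least $|I|$. By symmetry, the part of $C\cap R_2$ in the two outer strips has length at least $|I'|$, where $I'$ is the subarc between the first and last crossings on the right column.

Now draw parallel copies of $I$ and $I'$ inside $R$. Between them, erase all of $C$ in the two outer strips. The length does not increase. At least two crossings on the middle column disappear, and none are created. All stubs on the left and right columns are connected to each other through the two copies and the middle strip. Finally, $R$ without thin margins along its left and right columns is an embedded disc in $\Sigma$. By Lemma~\ref{lem:rewire}, the new drawing is feasible. This contradicts the choice of $C$.
\end{proof}

Lemma~\ref{lem:strips} does not cover a band that spirals onto itself. Suppose that the two sides of a band are copies of the same branch $\gamma$, and direct $\gamma$ arbitrarily. Call the band \emph{straight} if the beginnings of the two sides lie in the same component of $D$ minus a crossbar, and \emph{twisted} otherwise. The quads of a straight band appear in the same order along both sides, and those of a twisted band appear in opposite orders.

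\begin{lemma}\label{lem:spiral}
The two quads of a link are distinct, and they do not belong to the same straight band.
\end{lemma}
\begin{proof}
If the two quads coincided, then this quad would be an entire face of $C$ without a corner cell.

Now let $\sigma,\bar\sigma$ be the sides of $\gamma$. Suppose that the link $e$ is the gate of $p$ on $\bar\sigma$ and the gate of $q$ on $\sigma$, where $p\ne q$ belong to a straight band. Direct $\gamma$ so that $p$ precedes $q$. Let $a\le b$ be the first and last crossings on the column of $R(p,q)$ in $\sigma$, and let $c\le d$ be those on the column in $\bar\sigma$. Along $\gamma$ we have $a\le b<c\le d$ and $e=(b,c)$.

Consider an arc of $C\cap R(p,q)$ from $x\in\sigma$ to $y\in\bar\sigma$, so that $x<y$. The copy of $(x,y)$ on $\sigma$ comes after the arc, and the copy on $\bar\sigma$ comes before it. As the band is straight, the arc separates these two copies. By Lemma~\ref{lem:shortcut}, its length is at least $|\gamma[x,y]|$.

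By (R1), there is such an arc $P$ starting at $a$, and such an arc $P'$ ending at $d$. Thus $|P|\ge|\gamma[a,c]|$ and $|P'|\ge|\gamma[b,d]|$. If $P$ and $P'$ intersect, then their union contains an arc from $a$ to $d$. Whether or not they intersect, we get
\[
|C\cap R(p,q)|\ \ge\ |\gamma[a,d]| .
\]

Draw a parallel copy $L$ of $\gamma[a,b]$ along $\bar\sigma$, and a parallel copy $L'$ of $\gamma[c,d]$ along $\sigma$. Both lie just outside $R(p,q)$. Erase $C\cap R(p,q)$ together with its stubs. Join $L$ to $L'$ by a curve that runs along $e$ and crosses $\gamma$ once. We have added length $|\gamma[a,d]|$, so the new drawing $C'$ is no longer than $C$. It has lost at least two crossings and gained one.

It remains to show that $C'$ is feasible. In the tree setting, all loose ends lie on $L\cup L'$ and are connected again. In the cut setting, $p$ and $q$ lie in the same face $f$ of $C$, because they share the gate $e$. Everything that we erased lies in a region without terminals that is bounded by $L$, $L'$, and two arcs following the crossbars of $p$ and $q$. These two arcs lie in $f$. A curve that avoids $C'$ can enter and leave the region only through them, so each of its passages can be rerouted within $f$. Hence $C'$ separates the terminals, which contradicts the choice of $C$.
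\end{proof}

\begin{lemma}\label{lem:six}
Each type has at most six good links.
\end{lemma}
\begin{proof}
If the two bands of the type differ, then their rectangles are disjoint, and Lemma~\ref{lem:strips} allows at most three good links. By Lemma~\ref{lem:spiral}, the only other possibility is that both are the same twisted band.

Number the quads of that band along the first side. For a link, let $j$ and $i$ be the numbers of its quads on the first and second side. Then $i\ne j$ by Lemma~\ref{lem:spiral}. Along the branch, $j$ increases and $i$ decreases.

Among seven links, four have $i<j$ or four have $i>j$. In the first case, the first of the four has both the largest $i$ and the smallest $j$. So all four values of $i$ are smaller than all four values of $j$. The second case is symmetric. In both cases the two rectangles in Lemma~\ref{lem:strips} are disjoint, a contradiction.
\end{proof}

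\subsection{A Narrow Hierarchy}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Call the nodes, the junctions, and the quads of good links \emph{centres}. By Lemmas~\ref{lem:count} and~\ref{lem:six}, there are $O(g+k)$ centres.

Call two cells \emph{adjacent} if they contain the two copies of a point in the interior of a branch. Let $c$ be any cell. The face of $C$ containing $c$ also contains a corner cell. Hence there is a sequence of cells $c=c_0,c_1,\dots,c_m$, with consecutive cells adjacent, that ends in a corner cell or a junction. Take a shortest such sequence. Each of $c_1,\dots,c_{m-1}$ is entered and left through different gates, so it is a quad.

Suppose that $m\ge5$, and let $e_i$ be the interval crossed between $c_{i-1}$ and $c_i$. Then $e_2,e_3,e_4$ are links. If one of them lies on an old branch, then it is good. Otherwise $e_3$ is good, since the other gates of its quads are $e_2$ and $e_4$. Thus, whatever the value of $m$, the cell $c$ is at most four steps from a centre or a corner cell.

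Adjacent cells share a vertex of $J$, so they are within distance $2$ in the radial graph of $J$. Corner cells and holes are incident with nodes, and every vertex of $J$ is incident with a face. So every vertex of the radial graph is within distance $10$ of a centre. Now apply Lemma~\ref{lem:hier}.
\end{proof}

We record one consequence for the algorithms. The boundary of $D$ is a closed walk in $J$.

\begin{lemma}\label{lem:intervals}
If $X\subseteq E(J)$ has at most $\mu$ mixed angles, then the edges of $X$ form at most $\mu$ arcs of $\partial D$.
\end{lemma}
\begin{proof}
At each point where $\partial D$ passes from an edge in $X$ to an edge outside $X$, one of the angles at that point of $D$ is mixed. Different points give different angles.
\end{proof}

\section{Computing a Scaffold}\label{sec:scaffold}

We first prove Theorem~\ref{thm:steiner}. The dynamic program is in the style of~\cite{MPP}. In place of a tree found by local search, we use the optimum for one vertex fewer as the reference structure.

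\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Embed the given graph in the sphere and regard it as $G^*$. Let $S$ be the $k$ given vertices. We use induction on $k$, the case $k=1$ being trivial. Let $H_0$ be a minimum Steiner tree on all vertices of $S$ but one, and let $H_1$ be a shortest path from the remaining vertex to $H_0$. Then $H=H_0\cup H_1$ is a scaffold in the tree setting. Let $\mu=O(\sqrt k)$ be as in Theorem~\ref{thm:structure}. Fix $r\in S$, and choose one copy on $\partial D$ of each vertex of $S$. These copies order $S$ cyclically.

\emph{States.} A state is a triple $(B,\mathcal P,S')$. Here $B$ is a set of at most $\mu+1$ vertices of $G^*$, $\mathcal P$ is a partition of $B$, and $S'$ is a union of at most $\mu$ intervals of $S$. There are $n^{O(\mu)}$ states. An edge set $Y$ realizes the state if it connects each block of $\mathcal P$ and connects each vertex of $S'$ to some vertex of $B$.

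Consider states $(B,\mathcal P,S')$, $(B_1,\mathcal P_1,S_1)$, and $(B_2,\mathcal P_2,S_2)$. Let $\mathcal Q$ be the finest partition of $B\cup B_1\cup B_2$ that splits no block of $\mathcal P_1$ or $\mathcal P_2$. The first state follows from the other two if
\begin{enumerate}
\item[(i)] $\mathcal Q$ splits no block of $\mathcal P$,
\item[(ii)] every block of $\mathcal Q$ meets $B$, and
\item[(iii)] $S'\subseteq S_1\cup S_2$.
\end{enumerate}
The union of sets realizing the last two states then realizes the first, as Lemma~\ref{lem:dp} requires. A set realizes the \emph{final state} $(\{r\},\{\{r\}\},S)$ exactly if it connects $S$. It therefore suffices to give a derivation of the final state of cost at most $|C|$.

\emph{The derivation.} Take the hierarchy of Theorem~\ref{thm:structure}, and let $X$ be a part. Let $C_X$ consist of all vertices of $C$ and the edges of $C$ in $X$. Let $A_X$ consist of $r$ and those vertices of $C$ that are apices of mixed angles. We label $X$ with $(B_X,\mathcal P_X,S_X)$, defined as follows:
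\begin{itemize}
\item $B_X=\{\hat x: x\in A_X\}$;
\item $\mathcal P_X$ is the finest partition in which $\hat x$ and $\hat y$ share a block whenever $x,y\in A_X$ are connected in $C_X$;
\item $S_X$ consists of the marked vertices whose chosen copy is followed on $\partial D$ by an edge of $X$.
\end{itemize}
By Lemma~\ref{lem:intervals}, this is a state. The root receives the final state. We observe:
\begin{itemize}
\item[$(*)$] Every vertex of $C$ that is incident with an edge of $X$ is connected in $C_X$ to $A_X$.
\end{itemize}
To see this, follow the path in $C$ towards $r$, and stop at $r$ or just before the first edge outside $X$.

If $X$ is a singleton, then $\hat C_X$ has at most one edge, and by $(*)$ it realizes the label of $X$. These sets have total weight at most $|C|$.

Now let $X$ have children $X_1,X_2$. Condition (iii) is clear. Consider a path in $C_X$ between vertices $x,y\in A_X\cup A_{X_1}\cup A_{X_2}$, and split it into maximal subpaths within $X_1$ or within $X_2$. Each end of a subpath within $X_i$ equals $r$ or is incident with an edge of $J$ outside $X_i$. So it belongs to $A_{X_i}$. It follows that $\hat x$ and $\hat y$ lie in one block of $\mathcal Q$. This proves (i), and together with $(*)$ it proves (ii).

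Lemma~\ref{lem:dp} now gives a minimum Steiner tree on $S$ in $n^{O(\sqrt k)}$ time. The induction has $k$ steps.
\end{proof}

\begin{lemma}\label{lem:scaffold}
For $k$ marked vertices, a scaffold can be computed in $n^{O(g+\sqrt k)}$ time.
\end{lemma}
\begin{proof}
If $g=0$, let $H_0$ and $S_0$ consist of one marked vertex. Otherwise, let $S_0=\emptyset$ and compute $H_0$ by Theorem~\ref{thm:EH}. Contracting $H_0$ to a point turns $\Sigma$ into a sphere, so $G^*/H_0$ is planar. Take for $H_1$ a minimum Steiner tree in $G^*/H_0$ on the marked vertices and the contracted vertex, computed by Theorem~\ref{thm:steiner}.
\end{proof}

\section{Algorithm Using Subspaces}\label{sec:algorithm}

We now work in the cut setting, with a scaffold $H$ at hand.

\subsection{Multiway Cuts as Spanning Sets}

Identify subsets of $E$ with vectors in $\FF^E$. For $A\subseteq V$, let $\delta(A)$ be the set of edges with exactly one end in $A$. Define
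\[
Z=\FF^E\big/\spn\{\delta(\{v\}): v\in V\setminus T\},
\]
and write $[Y]$ for the class of $Y$ in $Z$. Put $u_t=[\delta(\{t\})]$ for $t\in T$, and let $U$ be the span of these vectors. For every $A\subseteq V$ we have $[\delta(A)]=\sum_{t\in A\cap T}u_t$. For $Y\subseteq E$, let $\langle Y\rangle$ be the span of the classes $[e]$ with $e\in Y$.

\begin{lemma}\label{lem:span}
If $U\subseteq\langle Y\rangle$, then $Y$ is a multiway cut.
\end{lemma}
\begin{proof}
Let $t\in T$. Since $u_t\in\langle Y\rangle$, some subset of $Y$ equals $\delta(A\cup\{t\})$ for a set $A\subseteq V\setminus T$. This subset separates $t$ from all other terminals.
\end{proof}

For a generic curve $\alpha$, let $[\alpha]$ be the sum of the classes of the edges it crosses, counted with multiplicity. Suppose that some curves form the boundary modulo $2$ of a region whose vertex set is $A$. Then they cross an edge an odd number of times exactly if it lies in $\delta(A)$, so their classes sum to $[\delta(A)]$.

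In particular, $[\ell_t]=u_t$. Moreover, every closed generic curve in $D$ has class zero, because $D$ is a disc without terminals. Hence there is a \emph{potential} $\pi:D\setminus G\to Z$ such that
\[
[\alpha]=\pi(x)+\pi(y)\qquad\text{for every generic curve $\alpha$ in $D$ from $x$ to $y$.}
\]
The potential is constant on each of the $O(n)$ components of $D\setminus G$. Its set $\Pi$ of values can be computed by a graph search over these components. Note that $\Pi$ depends on $H$ but not on $C$.

\subsection{The Dynamic Program}

Order the terminals cyclically by the positions of their loops on $\partial D$. Let $\mu$ be as in Theorem~\ref{thm:structure}. For $T'\subseteq T$, let $\mathbf 1_{T'}$ be its indicator function.

\begin{definition}\label{def:state}
Let $T'$ be a union of at most $\mu$ intervals of $T$, and let $(t_1,z_1),\dots,(t_j,z_j)\in T\times\Pi$ be a list of $j\le\mu$ pairs. These data determine a \emph{state}, namely the subspace of $Z$ spanned by the vectors
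\[
\mathbf 1_{T'}(t)\,u_t+\sum_{i:\,t_i=t}z_i \qquad (t\in T).
\]
A set $Y\subseteq E$ realizes a state $W$ if $W\subseteq\langle Y\rangle$. A state $W$ follows from $W_1,W_2$ if $W\subseteq W_1+W_2$.
\end{definition}

There are $n^{O(\mu)}$ states, and $U$ is one of them. Both relations can be tested by Gaussian elimination. The requirement of Lemma~\ref{lem:dp} holds because $\langle Y_1\cup Y_2\rangle=\langle Y_1\rangle+\langle Y_2\rangle$.

\begin{lemma}\label{lem:derivation}
The state $U$ has a derivation of cost at most $|C|$.
\end{lemma}
\begin{proof}
Let $f_t$ be the face of $C$ containing the terminal $t$. Let $\partial f_t\subseteq E(J)$ be the set of edges of $C$ that have $f_t$ on exactly one side. For each part $X$ of the hierarchy of Theorem~\ref{thm:structure}, define
\[
v_t(X)=\sum_{a\in X\cap\partial f_t}[a],\qquad W(X)=\spn\{v_t(X):t\in T\}.
\]
We label $X$ with $W(X)$ and check that this gives a derivation.

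\emph{Root.} The only terminal in $f_t$ is $t$, so $v_t(E(J))=u_t$ and $W(E(J))=U$.

\emph{Inner parts.} If $X$ has children $X_1,X_2$, then $v_t(X)=v_t(X_1)+v_t(X_2)$. Hence $W(X)\subseteq W(X_1)+W(X_2)$.

\emph{Leaves.} Let $X=\{a\}$. If $a$ is an edge of $C$ that crosses an edge $e$ of $G$, then $\{e\}$ realizes $W(X)$. Otherwise $W(X)=0$, which the empty set realizes. The total cost is $|C|$.

\emph{The labels are states.} Fix a part $X$ and a terminal $t$. Traverse the boundary walks of all cells contained in $f_t$, and add up $[a]$ over all traversals of edges $a\in X$. We evaluate this sum in two ways.

First, group the terms by edges. An edge of $H$ is traversed twice or not at all, because both its sides lie in the same face of $C$. An edge of $C$ is traversed an odd number of times exactly if it is in $\partial f_t$. The loop $\ell_t$ is traversed once, and no other loop is traversed. With $T'=\{t'\in T:\ell_{t'}\in X\}$, the sum is therefore $v_t(X)+\mathbf 1_{T'}(t)u_t$.

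Second, each boundary walk is a closed walk in $D$, and a traversal from $x$ to $y$ contributes $\pi(x)+\pi(y)$. For an angle $\kappa$ of a cell, let $x_\kappa\in D$ be its apex. Then $\pi(x_\kappa)$ is contributed once for each of the two edges of $\kappa$ that lies in $X$. Only the mixed angles survive modulo $2$. Consequently,
\[
v_t(X)=\mathbf 1_{T'}(t)\,u_t+\sum_{\substack{\kappa\text{ a mixed angle}\\ \text{of a cell in }f_t}}\pi(x_\kappa).
\]
There are at most $\mu$ mixed angles in total, and each belongs to at most one face $f_t$. By Lemma~\ref{lem:intervals}, $T'$ is a union of at most $\mu$ intervals. So $W(X)$ has the form required by Definition~\ref{def:state}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We may assume that $|T|\ge2$. By Lemma~\ref{lem:cover}, we find $k'\le8k+2g$ faces that cover $T$, and we mark their dual vertices. By Lemma~\ref{lem:scaffold}, we compute a scaffold in $n^{O(g+\sqrt{k'})}$ time. From the scaffold we obtain the cyclic order of $T$ and the set $\Pi$ in polynomial time.

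Next, we list the states of Definition~\ref{def:state} for $\mu=\lceil c_0\sqrt{(g+1)(g+k')}\rceil$ and run the algorithm of Lemma~\ref{lem:dp}. By Lemma~\ref{lem:derivation}, it finds a set $Y$ with $U\subseteq\langle Y\rangle$ and $\omega(Y)\le|C|$. By Lemma~\ref{lem:span}, $Y$ is a multiway cut. As $|C|$ is at most the optimum weight, $Y$ is a minimum multiway cut.

The total running time is $n^{O(g+\sqrt{k'}+\mu)}$. Since $k\ge1$ and $k'=O(g+k)$, this is $n^{O(\sqrt{g^2+gk+k})}$. For $g=0$ it is $n^{O(\sqrt k)}$.
\end{proof}

\end{document}
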